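\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\hb}{\mathcal{H}(b)}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Smooth approximation in de Branges--Rovnyak spaces]{A short proof of the
Limani--Malman theorem on smooth approximation in de Branges--Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limani and Malman characterized the extreme symbols $b$ for which the functions of a
smoothness class $X_\alpha$ are dense in the de Branges--Rovnyak space $\hb$. Their
conditions concern the shift operator on an associated space $\Po^2(\mu)$. We give a
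short proof of this theorem. Density means that $I-T_bT_b^*$ is closable as an operator
from a weighted Bergman space into $\hb$, and both implications then follow from two ways
of writing this operator. The argument needs no functional model for $\hb$ and no
classification of invariant subspaces, and it applies to every non-zero symbol, extreme
or not.
\end{abstract}

\maketitle

\section{Introduction and the main result}

Let $b$ be an analytic function in the unit disk $\D$, bounded by $1$ in modulus and not
identically zero. It determines the de Branges--Rovnyak space $\hb$, the Hilbert space
whose reproducing kernel is
\[
k_b(\lambda,z)=\frac{1-\conj{b(\lambda)}b(z)}{1-\conj{\lambda}z},\qquad \lambda,z\in\D .
\]
When $\log(1-|b|)$ is integrable on the unit circle $\T$, Sarason showed that the
polynomials are dense in $\hb$ (see \cite{sarason}). The remaining symbols are the
extreme points of the unit ball of $H^\infty$. For these, Aleman and Malman \cite{AM}
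proved that the functions continuous up to $\T$ are still dense, but smoother functions
need not be. Limani and Malman \cite{LM} found the exact obstruction for the classes
\[
X_\alpha=\Big\{f=\sum_{n\ge 0}\hat f(n)z^n:\ \sum_{n\ge0}(n+1)^\alpha|\hat f(n)|^2<\infty\Big\},
\qquad \alpha>0 .
\]
This note gives a simpler proof of their result.

The obstruction is expressed through a subnormal operator. Write $dA$ and $dm$ for
normalized area measure on $\D$ and normalized arclength on $\T$, put
$\Delta=\sqrt{1-|b|^2}$ on $\T$, and let
\begin{equation}\label{measure}
d\sigma=(1-|z|^2)^{\alpha-1}dA,\qquad d\mu=d\sigma+\Delta^2dm .
\end{equation}
The norms of $L^2(m)$, $L^2(\sigma)$, $L^2(\mu)$ and $\hb$ carry the subscripts $2$,
$\sigma$, $\mu$ and $b$. We denote by $\Po^2(\mu)$ the closure of the analytic
polynomials in $L^2(\mu)$, and by $M_z$ the operator of multiplication by $z$ on it. The
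Bergman space $\Po^2(\sigma)$ is defined in the same way. A function $h\in H^2$, extended
to $\T$ by its boundary values, satisfies
\begin{equation}\label{munorm}
\|h\|_\mu^2=\|h\|_\sigma^2+\|\Delta h\|_2^2\le(\sigma(\D)+1)\|h\|_2^2,
\end{equation}
so $H^2$ is continuously contained in $\Po^2(\mu)$. For an inner function $\theta$, let
$[\theta]$ be the closure in $\Po^2(\mu)$ of the polynomial multiples of $\theta$. By
\eqref{munorm}, it contains $\theta H^2$.

One calls $M_z$ \emph{completely non-isometric} if it is not isometric on any non-zero
invariant subspace. Since
\[
\|f\|_\mu^2-\|zf\|_\mu^2=\int_\D(1-|z|^2)|f|^2\,d\sigma ,
\]
this says precisely that $0$ is the only element of $\Po^2(\mu)$ which vanishes on $\D$.
The elements of $\Po^2(\mu)$ are then identified with their analytic restrictions to
$\D$.

Two more pieces of notation enter the statement. The Smirnov class $\N^+$ consists of the
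quotients $u/v$ with $u,v\in H^\infty$ and $v$ outer. With $T_b$ denoting multiplication
by $b$ on $H^2$, we set
\[
R=I-T_bT_b^* .
\]
This operator maps $H^2$ into $\hb$, as we recall in Section \ref{opsec}.

\begin{thm}\label{main}
Let $b\not\equiv0$ belong to the closed unit ball of $H^\infty$ and have inner factor
$\theta$. For $\alpha>0$, and with $\sigma$ and $\mu$ as in \eqref{measure}, each of the
conditions below implies the other two.
\begin{enumerate}[(i)]
\item $X_\alpha\cap\hb$ is dense in $\hb$.
\item $M_z$ is completely non-isometric on $\Po^2(\mu)$, and $f/\theta\in\N^+$ for every
$f\in[\theta]\cap\N^+$.
\item If $h_n\in H^2$, $\|h_n\|_\sigma\to0$ and $Rh_n\to f$ in $\hb$, then $f=0$.
\end{enumerate}
\end{thm}

For extreme $b$, the equivalence of (i) and (ii) is \cite[Theorem 1.1]{LM}. The proof
given there rests on a structure theorem from \cite{AM}, which embeds $\hb$ isometrically
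in $H^2\oplus L^2(\{\Delta>0\})$ and identifies the orthogonal complement of the image.
Three duality arguments are carried out in this model, one for the necessity of each half
of (ii) and one for sufficiency. The first also needs the Beurling--Wiener description of
the invariant subspaces of $L^2(m)$, together with the non-integrability of $\log\Delta$.
The later density theorems in \cite{LMcauchy} and \cite{Mshift} follow the same method.

Our proof goes through (iii), which says that $R$ is closable as an operator from
$\Po^2(\sigma)$ to $\hb$. The structure theorem, the Beurling--Wiener theorem and the
extremality of $b$ all drop out. Duality is used once, to take the orthogonal complement
of a graph, and a single test sequence yields both halves of (ii). From function theory
we need only the basic properties of $H^2$ and Smirnov's maximum principle: a function in
$\N^+$ with boundary values in $L^2(m)$ belongs to $H^2$ (see
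\cite[Chapter II]{garnett}).

Several ingredients are borrowed. The equivalence of (i) and (iii) is an instance of von
Neumann's theorem that an operator is closable exactly when its adjoint is densely
defined. The resulting link between closability and dense intersections is familiar from
Ando's Lebesgue decomposition of positive operators \cite{ando,kosaki}, and Bal, Martin
and Naderi \cite{BMN} use it for spaces of Cauchy transforms. Formula \eqref{norm} below
is a form of the classical identity relating products of Toeplitz and Hankel operators.
From \cite{LM} we keep the pairing of $X_\alpha$ with a Bergman space, the multiplication
by outer factors in Section \ref{necsec}, and the final appeal to Smirnov's principle in
Section \ref{suffsec}.

Section \ref{casesec} contains comments on the theorem which are not needed for its
proof. In Section \ref{opsec} we compute with $R$ and show that (i) and (iii) are
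equivalent. Sections \ref{necsec} and \ref{suffsec} prove the two implications between
(ii) and (iii).

\section{Special cases and extensions of the theorem}\label{casesec}

If $b=\theta$ is inner, then $\Delta=0$ and $R$ is the orthogonal projection onto the
model space $H^2\ominus\theta H^2$. Only the division property remains in (ii), in
agreement with the criterion for model spaces in \cite{LMabstract}.

If $b$ is not extreme, then (ii) always holds, as Sarason's theorem leads one to expect.
Indeed, $\Delta=|a|$ for a bounded outer function $a$, so multiplication by $a$ maps
$\Po^2(\mu)$ continuously and injectively into $H^2$, and it maps $[\theta]$ into
$\theta H^2$. For extreme $b$, deciding whether (ii) holds is a separate and harder
problem, which we do not address. An explicit description of the symbols which admit
smooth approximation, in terms of Beurling--Carleson sets, is given by Malman in
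\cite{Mweighted}.

The particular form of $\sigma$ is used only to estimate the moments
$\beta_n=\|z^n\|_\sigma^2$. The proof is therefore unchanged if $d\sigma=w\,dA$ for any
positive, continuous, integrable radial weight $w$, provided that $X_\alpha$ is replaced
by the class of $f$ with $\sum_n|\hat f(n)|^2/\beta_n<\infty$. Rapidly decreasing weights
of this kind are studied in \cite{Mshift}.

\section{The operator $R$ and the $X_\alpha$-spaces}\label{opsec}

We begin with the usual construction of $\hb$, as in \cite{sarason}. Since
$0\le R\le I$, the range of $R^{1/2}$ is a Hilbert space with the inner product
$\ip{R^{1/2}x}{R^{1/2}y}_b=\ip{x}{y}_2$, where $x,y\in H^2\ominus\ker R$. Directly from
this definition, every $f$ in the space satisfies
\begin{equation}\label{basic}
\|f\|_2\le\|f\|_b,\qquad \ip{f}{Rh}_b=\ip{f}{h}_2\quad(h\in H^2).
\end{equation}
As $R$ sends $(1-\conj\lambda z)^{-1}$ to $k_b(\lambda,z)$, the space has reproducing
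kernel $k_b$, and so it is $\hb$.

Let $P_+$ be the orthogonal projection of $L^2(m)$ onto $H^2$, and let $P_-=I-P_+$. Since
$T_b^*h=P_+(\conj bh)=\conj bh-P_-(\conj bh)$, we can write $Rh$ on $\T$ in two ways:
\begin{equation}\label{twoways}
Rh\;=\;h-bP_+(\conj bh)\;=\;\Delta^2h+bP_-(\conj bh).
\end{equation}
The first expression shows that $Rh-h$ is divisible by $\theta$. The second relates the
norm of $\hb$ to the part of $\mu$ on the circle.

\begin{lemma}\label{normlemma}
For every $h\in H^2$ we have
\begin{align}
\|Rh\|_b^2&=\|\Delta h\|_2^2+\|P_-(\conj bh)\|_2^2,\label{norm}\\
\|R(bh)\|_b&\le\|\Delta h\|_2.\label{upper}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{basic} and \eqref{twoways},
\[
\|Rh\|_b^2=\ip{Rh}{h}_2=\|\Delta h\|_2^2+\ip{P_-(\conj bh)}{\conj bh}_2,
\]
which is \eqref{norm}. Now apply \eqref{norm} to $bh$. Since
$P_-(|b|^2h)=-P_-(\Delta^2h)$, we get
\[
\|R(bh)\|_b^2\le\|\Delta bh\|_2^2+\|\Delta^2h\|_2^2=\|\Delta h\|_2^2 .\qedhere
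\]
\end{proof}

The class $X_\alpha$ appears only in the next proposition.

\begin{prop}\label{closable}
Conditions \textup{(i)} and \textup{(iii)} of Theorem \ref{main} are equivalent.
\end{prop}

\begin{proof}
The monomials form an orthogonal basis of $\Po^2(\sigma)$, and
\[
\beta_n=\|z^n\|_\sigma^2=\int_0^1x^n(1-x)^{\alpha-1}dx
=\frac{n!\,\Gamma(\alpha)}{\Gamma(n+1+\alpha)}\simeq(n+1)^{-\alpha}.
\]
Consider the graph $G=\{(h,Rh):h\in H^2\}$ in $\Po^2(\sigma)\oplus\hb$. By \eqref{basic},
a pair $(a,s)$ is orthogonal to $G$ if and only if $\ip{a}{h}_\sigma+\ip{s}{h}_2=0$ for
all $h\in H^2$, that is,
\[
\hat a(n)=-\hat s(n)/\beta_n,\qquad n\ge0 .
\]
For a given $s\in\hb$, these coefficients define an element $a$ of $\Po^2(\sigma)$
exactly when $\sum_n|\hat s(n)|^2/\beta_n<\infty$, which means that $s\in X_\alpha$. Thus
$X_\alpha\cap\hb$ is the set of second coordinates of $G^\perp$. Consequently $f\in\hb$
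is orthogonal to $X_\alpha\cap\hb$ if and only if $(0,f)$ belongs to $G^{\perp\perp}$,
the closure of $G$. Both (i) and (iii) state that this happens only for $f=0$.
\end{proof}

\section{Necessity of the conditions on $M_z$}\label{necsec}

From now on we write $b=\theta b_0$, with $b_0$ outer.

\begin{prop}\label{necessity}
Condition \textup{(iii)} of Theorem \ref{main} implies condition \textup{(ii)}.
\end{prop}

\begin{proof}
Let $f\in[\theta]$ agree on $\D$ with $u/v$, where $u,v\in H^\infty$ and $v$ is outer.
Choose polynomials $p_n$ with $\theta p_n\to f$ in $L^2(\mu)$, and put
\[
h_n=b_0(u-v\theta p_n)=b_0u-bvp_n .
\]
Then $h_n\to b_0(u-vf)$ in $L^2(\mu)$. This limit vanishes on $\D$, so
$\|h_n\|_\sigma\to0$. By \eqref{upper},
\[
\|Rh_n-Rh_k\|_b\le\|\Delta v(p_n-p_k)\|_2\le\|v\|_\infty\|\theta p_n-\theta p_k\|_\mu .
\]
Hence $Rh_n$ converges in $\hb$, and (iii) gives
\begin{equation}\label{tozero}
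\|Rh_n\|_b\to0 .
\end{equation}

To see that $M_z$ is completely non-isometric, let $t\in\Po^2(\mu)$ vanish on $\D$. The
above applies to $f=\theta t\in[\theta]$ with $u=0$ and $v=1$, and then $h_n\to-bt$ in
$L^2(\mu)$. But $\|\Delta h_n\|_2\to0$ by \eqref{norm} and \eqref{tozero}, so
$\|h_n\|_\mu\to0$. Thus $bt=0$. As $b\ne0$ almost everywhere on $\T$, we conclude that
$t=0$.

For the division property, return to a general $f$ as above. The first expression in
\eqref{twoways} shows that
\[
b_0u-Rh_n=b\big(vp_n+P_+(\conj bh_n)\big)\in\theta H^2 .
\]
By \eqref{basic} and \eqref{tozero}, the left-hand side tends to $b_0u$ in $H^2$. Since
$\theta H^2$ is closed, $b_0u=\theta q$ for some $q\in H^2$. Therefore
$f/\theta=q/(b_0v)$ on $\D$, and this function is in $\N^+$ because $b_0v$ is outer.
\end{proof}

\section{Sufficiency of the conditions on $M_z$}\label{suffsec}

For the converse we pass to the limit in each of the two expressions in \eqref{twoways}.

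\begin{prop}\label{sufficiency}
Condition \textup{(ii)} of Theorem \ref{main} implies condition \textup{(iii)}.
\end{prop}

\begin{proof}
Suppose that $h_n\in H^2$, $\|h_n\|_\sigma\to0$ and $Rh_n\to f$ in $\hb$. By
\eqref{basic} and \eqref{munorm}, $Rh_n\to f$ also in $H^2$ and in $\Po^2(\mu)$. Formula
\eqref{norm}, applied to $h_n-h_k$, shows that $\Delta h_n$ and $P_-(\conj bh_n)$ are
Cauchy sequences in $L^2(m)$. In particular, $h_n$ converges in $\Po^2(\mu)$ to an
element which vanishes on $\D$. Since $M_z$ is completely non-isometric, this element is
zero, and so $\|\Delta h_n\|_2\le\|h_n\|_\mu\to0$.

The second expression in \eqref{twoways} now gives $f=bg$ on $\T$, where
$g=\lim_nP_-(\conj bh_n)$ is orthogonal to $H^2$. The first gives
\[
Rh_n-h_n=-bP_+(\conj bh_n)\in\theta H^2\subseteq[\theta],
\]
and the left-hand side tends to $f$ in $\Po^2(\mu)$. Thus $f\in[\theta]\cap H^2$. By
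(ii) we have $f/\theta\in\N^+$, and hence $f/b=(f/\theta)/b_0\in\N^+$. The boundary
function of $f/b$ is $g\in L^2(m)$, so $g\in H^2$ by Smirnov's maximum principle. Being
also orthogonal to $H^2$, the function $g$ is zero, and therefore $f=0$.
\end{proof}

Propositions \ref{closable}, \ref{necessity} and \ref{sufficiency} together prove Theorem
\ref{main}.

\end{document}
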